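\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathcal{K}}

\title[The stable dynamical spectrum]{A short proof of Brandhorst's theorem
on the stable dynamical spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Brandhorst determined the Salem numbers with a power that is the dynamical
degree of an automorphism of a (projective) $2$-torus, K3 or Enriques surface.
We give a short proof, in which an explicit quadratic form provides the
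isometry and one rational reflection makes it preserve an ample cone.
\end{abstract}
\maketitle

\section{Introduction}
Let $F$ be an automorphism of a compact Kähler surface $X$. The spectral
radius $\lambda(F)$ of $F^*$ on $H^2(X,\RR)$ is called the \emph{dynamical
degree} of $F$, and $\log\lambda(F)$ is the topological entropy. The dynamical
degree is either $1$ or a \emph{Salem number}. By this we mean a real algebraic
integer $\lambda>1$ whose conjugates are $\lambda$, $\lambda^{-1}$ and possibly
some numbers of modulus $1$.

Let $\KK$ be the class of complex $2$-tori, of Enriques surfaces or of K3
surfaces. The pair $(b_2,h^{1,1})$ is then $(6,4)$, $(10,10)$ or $(22,20)$.
These surfaces are minimal of Kodaira dimension $0$, so all their
bimeromorphic self-maps are automorphisms. We write $\Lambda(\KK,\CC)$ for the
set of dynamical degrees occurring on surfaces in $\KK$, and
$\Lambda^{proj}(\KK,\CC)$ for those occurring on the projective ones.

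For tori, both sets were found by Reschke \cite{reschke1,reschke2}. For
non-projective K3 surfaces, Bayer-Fluckiger and Taelman \cite{BT} settled
degree $22$, and by work of Bayer-Fluckiger \cite{BF2} and Takada
\cite{takada} every Salem number of degree $4$, $6$, $8$, $12$, $14$, $16$ or
$20$ occurs. On projective K3 surfaces the ample cone is a further obstacle,
which McMullen \cite{mcmullen} showed how to handle for an individual Salem
number. Brandhorst \cite{brandhorst} discovered that the answer becomes uniform
once powers are allowed.

\begin{theorem}[Brandhorst]\label{thm:k3}
Every Salem number of degree at most $20$ has a power which is the dynamical
degree of an automorphism of a projective K3 surface.
\end{theorem}

This is the hardest case of his main result. Throughout, a power has a positive
integer exponent.

\begin{theorem}[Brandhorst]\label{thm:main}
Let $s(x)\in\ZZ[x]$ be the minimal polynomial of a Salem number $\lambda$, and
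let $d=\deg s$. The set $\Lambda(\KK,\CC)$ contains a power of $\lambda$ if and
only if
\begin{enumerate}
\item $d<b_2$, or
\item $d=b_2$ and $-s(1)s(-1)$ is a square in $\QQ^\times$.
\end{enumerate}
When one of these conditions holds and $d\leq h^{1,1}$, the set
$\Lambda^{proj}(\KK,\CC)$ contains a power of $\lambda$ as well.
\end{theorem}

The purpose of this note is to give a simpler proof. We keep the plan of
\cite{brandhorst}: find a rational isometry of the cohomology lattice, make it
integral by passing to a power, and apply a Torelli theorem. This plan has two
substantial steps, and we replace both.

The first is the existence of the rational isometry. In \cite{brandhorst} it
rests on Bayer-Fluckiger's local-global theory of isometries \cite{BF1}, whose
proof has to be reopened to control the signature. We write down a form with a
visible isotropic subspace of dimension $d/2-1$ and adjust its signs at the
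real places. Only textbook theorems on quadratic forms are needed, and no
Hasse invariant is computed.

The second is to make the isometry preserve the ample cone of a K3 surface. In
\cite{brandhorst} this takes a discriminant bound, a twist found with
Chebotarev's theorem and the finiteness of the class group, and a new gluing
along discriminant forms. We conjugate the isometry by a single reflection,
chosen by linear algebra modulo a prime (Proposition~\ref{prop:reflection}).
None of those tools is then needed.

\subsection*{Attribution}
Besides the plan, we take Lemma~\ref{lem:integral} from \cite{brandhorst},
together with the idea of shrinking the lattice at a split prime and using that
the orbit of a root spans a sublattice of finite index. Obstructing roots and
their finiteness are due to McMullen \cite{mcmullen}. Our reflection is a
variant of Kneser's neighbour construction \cite{kneser}. The forms $W_a$ of
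Section~\ref{sec:rational} are classical \cite{milnor}. The form $W_1$ is, up
to a scalar, that of McMullen's principal lattice. Lemma~\ref{lem:det} and the
use of class field theory to adjust signs appear in the work of Gross and
McMullen \cite{GM}. Whatever we use from these papers is proved below.

\section{Preliminaries}
This section fixes notation and states the classical arithmetic that we quote.

\subsection{Lattices and quadratic spaces}
Lattices are integral, and lattices and quadratic spaces are non-degenerate. We
write $x.y$ for the bilinear form and $x^2=x.x$. A \emph{root} is a lattice
vector of square $-2$. The hyperbolic plane, over any base ring, is denoted by
$U$, and $E_8$ is negative definite.

\begin{theorem}\label{thm:classical}\leavevmode
\begin{enumerate}
\item[(a)] \textup{(Hasse--Minkowski, \cite[66:3]{omeara})} A rational
quadratic space embeds isometrically into another one if it does so over $\RR$
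and over every $\QQ_p$.
\item[(b)] \textup{(\cite[IV.2.2]{serre})} A quadratic space over $\QQ_p$ of
dimension at least $4$ represents every element of $\QQ_p^\times$.
\item[(c)] \textup{(Prescribed Hilbert symbols, \cite[71:19, 71:19a]{omeara})}
Let $K/k$ be a quadratic extension of number fields. Let $\Sigma$ be a set of
real places of $k$ which become complex in $K$, with $|\Sigma|$ even. Then
there is an $a\in k^\times$ which is a norm from $K\otimes_k k_\nu$ precisely
for the places $\nu\notin\Sigma$.
\end{enumerate}
\end{theorem}

In its usual coordinates, $E_8\otimes\QQ=8\langle-1\rangle$. By (b), $-1$ is a
sum of four squares in $\QQ_p$, and multiplication by the corresponding
quaternion shows that $4\langle-1\rangle\cong4\langle1\rangle$ over $\QQ_p$.
Therefore
\begin{equation}\label{eq:E8}
E_8\otimes\QQ_p\cong4U\qquad\text{for every prime }p.
\end{equation}

We also need that a monic $g\in\ZZ[x]$ splits into linear factors modulo
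infinitely many primes. This is elementary. The roots of $g$ lie in a ring
$\ZZ[\theta,1/N]$, with $\theta$ an algebraic integer and $N\geq1$. By Euclid's
argument, the minimal polynomial of $\theta$ has a root modulo infinitely many
primes $p$. For each such $p\nmid N$ we get a homomorphism
$\ZZ[\theta,1/N]\to\FF_p$.

\subsection{Salem numbers}
Let $\lambda$, $s$ and $d$ be as in Theorem~\ref{thm:main}. The roots of $s$
come in pairs $z\neq z^{-1}$. Hence $d=2m$ is even, $s(0)=1$ and
$s(\pm1)\neq0$. The field $K=\QQ(\lambda)$ has an involution with
$\bar\lambda=\lambda^{-1}$. Its fixed field $k=\QQ(\tau)$, where
$\tau=\lambda+\lambda^{-1}$, is totally real of degree $m$. Every real place of
$k$ except the inclusion $k\subseteq\RR$ becomes complex in $K$.

For $n\geq1$, only one embedding of $K$ sends $\lambda^n$ outside the closed
unit disc. Thus $\QQ(\lambda^n)=K$, and $\lambda^n$ is a Salem number of
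degree $d$.

\begin{lemma}\label{lem:det}
If a rational quadratic space $W$ has an isometry $g$ with characteristic
polynomial $s$, then $\det W\equiv s(1)s(-1)$ modulo squares.
\end{lemma}
\begin{proof}
The form $x.(g-g^{-1})y$ is alternating, so its determinant is a square. This
determinant is $\det W\cdot\det(g-1)\det(g+1)/\det g=\det W\cdot s(1)s(-1)$.
\end{proof}

\subsection{Axes and obstructing roots}\label{sec:axes}
Let $L$ be a lattice and $V=L\otimes\QQ$. We call $f\in O(V)$ a
\emph{$\lambda$-isometry} if there is an $f$-invariant decomposition
$V=W\oplus W^\perp$ such that $f$ has characteristic polynomial $s$ on $W$ and
is the identity on $W^\perp$. As $s$ is irreducible, the only invariant
subspaces of $W$ are $0$ and $W$.

The self-adjoint map $f+f^{-1}$ splits $W\otimes\RR$ into $m$ orthogonal planes
$P_\nu$, one for each real place $\nu$ of $k$. On $P_\nu$ the characteristic
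polynomial of $f$ is $x^2-\nu(\tau)x+1$. One of the planes has a basis
$e_+,e_-$ with
\[
fe_\pm=\lambda^{\pm1}e_\pm,\qquad e_\pm^2=0,\qquad e_+.e_-=1.
\]
On the other $m-1$ planes the eigenvalues of $f$ are not real, so these planes
are definite and $f$ rotates them. The \emph{axis} of $f$ is the convex cone
\[
C=\RR_{>0}\,e_++\RR_{>0}\,e_-.
\]
It is unique up to sign, satisfies $fC=C$, and consists of vectors of positive
square. When $W$ has signature $(1,d-1)$, a root of $L\cap W$ is called
\emph{obstructing} for $f$ if it is orthogonal to some vector of $C$. We do not
require here that $f$ preserves $L$.

The power $f^n$ is a $\lambda^n$-isometry with the same $W$ and $C$, and hence
with the same obstructing roots.

\section{Surfaces and their automorphisms}
For a torus, an Enriques surface or a K3 surface $X$, the intersection form on
$H^2(X,\ZZ)$ modulo torsion is isometric to
\[
L=3U,\qquad L=U\oplus E_8\qquad\text{or}\qquad L=3U\oplus2E_8
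\]
respectively. These lattices have determinant $-1$ and signatures $(3,3)$,
$(1,9)$ and $(3,19)$. We say that $f\in O(L)$ is \emph{realized} on $X$ if
$f=F^*$ for some $F\in\Aut(X)$ under such an identification. Enriques surfaces
are projective, and so is every compact complex surface with an integral
$(1,1)$-class of positive square \cite[IV.6]{BHPV}.

The number $\lambda(F)$ is itself an eigenvalue of $F^*$. Indeed, the
eigenvalues on $H^{2,0}\oplus H^{0,2}$ have modulus $1$, and on $H^{1,1}$ the
Perron--Frobenius theorem applies to the closure of the Kähler cone.

The next three lemmas are the standard Torelli theorems in the form we need. A
\emph{period plane} for $f\in O(L)$ is a positive definite plane
$\Pi\subseteq L\otimes\RR$ on which $f$ acts by a rotation, possibly trivial.
If $\omega_1,\omega_2$ is an orthonormal basis of $\Pi$, then
$\omega=\omega_1+i\omega_2$ is an eigenvector of $f$ with $\omega^2=0$ and
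$\omega.\bar\omega>0$.

\begin{lemma}[Barth--Peters \cite{BP}]\label{lem:enriques}
There is an Enriques surface $X$ for which the image of $\Aut(X)$ in
$O(U\oplus E_8)$ has finite index.
\end{lemma}

\begin{lemma}\label{lem:torus}
If $\Pi$ is a period plane for $f\in O(3U)$, then $f^4$ is realized on a
$2$-torus $X$ with $H^{1,1}(X,\RR)=\Pi^\perp$.
\end{lemma}
\begin{proof}
By Shioda's theorems \cite{shioda} (see also \cite[V.3]{BHPV}), there is a
marked torus with $H^{2,0}=\CC\omega$, and every isometry of determinant $1$
preserving this line is, up to sign, induced by an automorphism. Apply this to
$f^2$.
\end{proof}

\begin{lemma}\label{lem:k3}
Let $f\in O(3U\oplus2E_8)$ be a $\lambda$-isometry with axis $C$, and let
$\Pi\perp C$ be a period plane for $f$. Suppose that no root in $\Pi^\perp$ is
orthogonal to a vector of $C$. Then $f$ is realized on a K3 surface $X$ with
$H^{1,1}(X,\RR)=\Pi^\perp$.
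\end{lemma}
\begin{proof}
Being convex, $C$ lies in one connected component of
\[
\{x\in\Pi^\perp\mid x^2>0,\ x.r\neq0\text{ for all roots }r\in\Pi^\perp\}.
\]
By the surjectivity of the refined period map \cite[VIII.14]{BHPV}, this
component is the Kähler cone of a marked K3 surface with $H^{2,0}=\CC\omega$.
Since $fC=C$, the isometry $f$ preserves both $H^{2,0}$ and the Kähler cone.
Such an isometry is induced by an automorphism, by the Torelli theorem
\cite[VIII.11]{BHPV}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
Let $L$ be the lattice belonging to $\KK$, and let $V=L\otimes\QQ$.

\begin{proof}[Proof that the conditions are necessary]
Suppose that $\lambda(F)=\lambda^n$. Then $F^*$ has an eigenvalue of degree
$d$, so $d\leq b_2$. If $d=b_2$, then $F^*\mapsto\lambda^n$ identifies
$\QQ[F^*]$ with $K$, and $V$ becomes a line over $K$. Taking adjoints sends
$\lambda^n$ to $\lambda^{-n}$, so it is the involution of $K$. Hence
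$\lambda\in K$ acts on $V$ as an isometry, with characteristic polynomial $s$.
By Lemma~\ref{lem:det}, $s(1)s(-1)\equiv\det V\equiv-1$ modulo squares.
\end{proof}

The converse starts from the following lemma, which is proved in
Section~\ref{sec:rational}.

\begin{lemma}\label{lem:rational}
If condition \textup{(1)} or \textup{(2)} of Theorem~\ref{thm:main} holds, then
$V$ has a $\lambda$-isometry. If also $d\leq h^{1,1}$, it can be chosen so that
$W$ has signature $(1,d-1)$.
\end{lemma}

\begin{lemma}\label{lem:integral}
Every $\lambda$-isometry $f$ of $V$ has a power in $O(L)$.
\end{lemma}
\begin{proof}
The characteristic polynomial of $f$ is integral, so $M=\ZZ[f]L$ is a finitely
generated group. As $\det f=1$, the subgroups $f^jL$ with $j\geq0$ all have the
same finite index in $M$. There are only finitely many subgroups of that index,
so two of the $f^jL$ coincide.
\end{proof}

Assume (1) or (2). We apply both lemmas and replace $\lambda$ by a power. This
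gives a $\lambda$-isometry $f\in O(L)$, with $W$ of signature $(1,d-1)$ if
$d\leq h^{1,1}$. For tori and K3 surfaces, any such $f$ has a period plane
$\Pi\perp C$, which we choose as follows.

\begin{enumerate}
\item[(A)] If $d=b_2$, then $W=V$ has signature $(3,d-3)$, so one of the planes
$P_\nu$ is positive definite. We take it as $\Pi$. Then $V\cap\Pi^\perp=0$,
because this is a proper invariant subspace of $W$.
\item[(B)] If $d<b_2$, then $d\leq b_2-2=h^{1,1}$, and $W^\perp$ has signature
$(2,b_2-d-2)$. The positive definite planes in $W^\perp\otimes\RR$ form a
non-empty open subset of the Grassmannian. So we can take one, $\Pi$, which
lies in none of the countably many rational hyperplanes of
$W^\perp\otimes\RR$. Then $V\cap\Pi^\perp=W$. In particular, a surface with
$H^{1,1}(X,\RR)=\Pi^\perp$ is projective.
\end{enumerate}

\begin{proof}[Proof for Enriques surfaces, tori, and K3 surfaces with $d=22$]
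For Enriques surfaces, Lemma~\ref{lem:enriques} realizes a power of $f$. For
tori, Lemma~\ref{lem:torus} realizes $f^4$, and the torus is projective if
$d\leq4$ by (B). For K3 surfaces with $d=22$, there is no root in $\Pi^\perp$
by (A), so Lemma~\ref{lem:k3} realizes $f$.
\end{proof}

The one case left is Theorem~\ref{thm:k3}. By (B), the hypothesis of
Lemma~\ref{lem:k3} now says that $f$ has no obstructing root. To arrange this
we use the rational reflections
\[
\sigma_v(x)=x-\frac{2\,x.v}{v^2}\,v,\qquad v\in L,\quad v^2\neq0.
\]

\begin{proposition}\label{prop:reflection}
Let $L$ be any lattice of rank at least $d+2$, and let $f\in O(L)$ be a
$\lambda$-isometry with $W$ of signature $(1,d-1)$. Then there is a $v\in L$
with $v^2\neq0$ such that the $\lambda$-isometry $\sigma_vf\sigma_v$ of
$L\otimes\QQ$ has no obstructing root.
\end{proposition}
\begin{proof}
Put $S=L\cap W$ and $R=L\cap W^\perp$.

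\emph{Step 1. The obstructing roots of $f$ form finitely many orbits under
$\langle f\rangle$.}
Such a root $r$ is orthogonal to $te_++e_-$ for some $t>0$. Replacing $r$ by
$fr$ multiplies $t$ by $\lambda^2$, so we may assume $1\leq t\leq\lambda^2$.
Then $r=y(te_+-e_-)+z$, where $y\in\RR$ and $z$ lies in the orthogonal
complement of $e_+,e_-$ in $W\otimes\RR$, which is negative definite. The
equation $2ty^2+|z^2|=2$ confines $r$ to a bounded, hence finite, subset
of $S$.

\emph{Step 2. Choice of $v$.}
For an obstructing root $r$, the sublattice $\ZZ[f]r$ has finite index in $S$,
because $s$ is irreducible. By Step~1 only finitely many indices occur. Choose
a prime $p$ which divides none of them, does not divide
$2s(1)s(-1)\det S\det R$, and modulo which $s(x)(x^2+\det R)$ splits into
linear factors. Then
\[
L/pL=S/pS\oplus R/pR
\]
is an orthogonal sum of non-degenerate spaces over $\FF_p$.

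Let $u\in S/pS$ be an eigenvector of $f$. Its eigenvalue is not $\pm1$, so
$u^2=0$. The hyperplane $u^\perp$ of $S/pS$ is $f$-invariant, whereas the orbit
of an obstructing root spans $S/pS$. Hence $r.u\neq0$ for every obstructing
root $r$.

Let $w\in R/pR$ be a non-zero vector with $w^2=0$. If $\rk R=2$, it exists
because $-\det R$ is a square modulo $p$. If $\rk R\geq3$, it exists because
every ternary form over $\FF_p$ is isotropic.

The group $L/S$ is free of rank $n\geq2$, and $u+w$ has non-zero image in its
reduction modulo $p$. Row operations show that $\SL_n(\ZZ)$ is transitive on
$\FF_p^n\smallsetminus\{0\}$, so this image lifts to a primitive vector of
$L/S$. Thus $u+w$ has a lift $v\in L$ such that
\begin{enumerate}
\item[(i)] the image of $v$ in $L/S$ is primitive;
\item[(ii)] $p\mid v^2$, and $p\nmid r.v$ for every obstructing root $r$
of $f$.
\end{enumerate}
We achieve $v^2\neq0$ by adding to $v$ a large multiple of a non-isotropic
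vector of $pS$. This affects neither (i) nor (ii).

\emph{Step 3. The reflection removes all obstructing roots.}
Conjugating $f$ by $\sigma_v$ replaces $W$ and $C$ by $\sigma_vW$ and
$\sigma_vC$. An obstructing root of $\sigma_vf\sigma_v$ therefore has the form
\[
\sigma_v(r)=r-cv\in L,\qquad c=\frac{2\,r.v}{v^2}\in\QQ,
\]
where $r\in W$ has square $-2$ and is orthogonal to a vector of $C$. Modulo
$W$, this says that $cv$ lies in $L/S\subseteq(L\otimes\QQ)/W$. By (i), $c$ is
an integer. Hence $r\in L$, and $r$ is an obstructing root of $f$. But
$2\,r.v=cv^2$ is divisible by the odd prime $p$, which contradicts (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:k3}]
Apply Proposition~\ref{prop:reflection} to the isometry
$f\in O(3U\oplus2E_8)$ obtained above. By Lemma~\ref{lem:integral}, some power
of $\sigma_vf\sigma_v$ preserves $L$. This power has no obstructing root
either, and its spectral radius is a power of $\lambda$. Choose a period plane
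for it as in (B). Then Lemma~\ref{lem:k3} realizes it on a projective K3
surface.
\end{proof}

\subsection{Proof of Lemma \ref{lem:rational}}\label{sec:rational}
Fix a non-zero $\QQ$-linear map $\ell\colon k\to\QQ$ which vanishes on $\tau^j$
for $0\leq j\leq m-2$. For $a\in k^\times$, let $W_a$ be the $\QQ$-vector space
$K$ with the form
\[
x.y=\ell\bigl(a(x\bar y+\bar xy)\bigr).
\]
It is non-degenerate, because for fixed $x\neq0$ the argument of $\ell$ runs
through all of $k$. Multiplication by $\lambda$ is an isometry of $W_a$ with
characteristic polynomial $s$. So it suffices to embed some $W_a$ of the
required signature into $V$, and to extend this isometry by the identity on the
orthogonal complement.

Since $\lambda^j+\lambda^{-j}$ is a polynomial of degree $|j|$ in $\tau$, the
vectors $\lambda^i$ with $0\leq i\leq m-2$ span a totally isotropic subspace of
$W_1$. Consequently
\begin{equation}\label{eq:W1}
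W_1\cong(m-1)U\oplus B,\qquad\dim B=2.
\end{equation}

Let $e(a)$ be the number of positive definite planes among the $P_\nu$ in
$W_a\otimes\RR$. Then $W_a$ has signature $(1+2e(a),\,d-1-2e(a))$. Passing from
$W_1$ to $W_a$ multiplies the form on $P_\nu$ by $\nu(a)$. This lets us change
the signature without changing anything at the primes:
\begin{enumerate}
\item[$(*)$] \emph{If $0\leq e'\leq e(1)$ and $e'\equiv e(1)\pmod 2$, then
there is an $a\in k^\times$ with $e(a)=e'$ and
$W_a\otimes\QQ_p\cong W_1\otimes\QQ_p$ for all $p$.}
\end{enumerate}
Indeed, let $\Sigma$ consist of $e(1)-e'$ places $\nu$ for which $P_\nu$ is
positive definite in $W_1\otimes\RR$, and take $a$ from
Theorem~\ref{thm:classical}(c). Among the real places that become complex in
$K$, the element $a$ is negative exactly at those in $\Sigma$. Hence $e(a)=e'$.
For each $p$ we can write $a=t\bar t$ with $t\in(K\otimes\QQ_p)^\times$, and
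$x\mapsto tx$ is the required isometry.

\begin{proof}[Proof of Lemma \ref{lem:rational}]
By Theorem~\ref{thm:classical}(a), we need only embed $W_a$ into $V$ over $\RR$
and over each $\QQ_p$. By \eqref{eq:E8}, $V\otimes\QQ_p\cong(b_2/2)U$. A real
space of signature $(1,d-1)$ embeds into $V\otimes\RR$ whenever $d\leq b_2-2$.
As $d$ is even, there are three cases.

\emph{Case $d\leq b_2-4$.} Since $k$ is dense in $k\otimes\RR$, we can choose
the signs of $a$ so that $e(a)=0$. Over $\QQ_p$, an orthogonal basis of $W_a$
can be embedded one vector at a time by Theorem~\ref{thm:classical}(b).

\emph{Case $d=b_2-2$.} Here $m\in\{2,4,10\}$ is even. Replacing $\ell$ by
$-\ell$ turns $e(1)$ into $m-1-e(1)$, so we may assume that $e(1)$ is even.
Apply $(*)$ with $e'=0$. Then $W_a$ has signature $(1,d-1)$, and over $\QQ_p$
\[
W_a\cong(m-1)U\oplus B\ \subseteq\ (m-1)U\oplus B\oplus B(-1)\cong(m+1)U\cong V,
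\]
where $B(-1)$ is $B$ with the negated form.

\emph{Case $d=b_2$.} Here $m=3$, $5$ or $11$ is odd. By Lemma~\ref{lem:det} and
condition (2) of Theorem~\ref{thm:main}, $\det W_1\equiv-1$ modulo squares. The
decomposition \eqref{eq:W1} then gives $\det B\equiv-1$, so $B\cong U$ and
$W_1\cong mU$. It follows that $e(1)=(m-1)/2$ equals $1$, $2$ or $5$. Apply
$(*)$ with $e'=1$, $0$ or $1$ respectively. Then $W_a\cong mU\cong V$ over every
$\QQ_p$, and $W_a$ has signature $(3,3)$, $(1,9)$ or $(3,19)$, which is the
signature of $V$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHPV}
W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven,
\emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{BP}
W.~Barth and C.~Peters, \emph{Automorphisms of Enriques surfaces},
Invent. Math. \textbf{73} (1983), 383--411.

\bibitem{BF1}
E.~Bayer-Fluckiger, \emph{Isometries of quadratic spaces},
J. Eur. Math. Soc. \textbf{17} (2015), 1629--1656.

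\bibitem{BF2}
E.~Bayer-Fluckiger,
\emph{Automorphisms of K3 surfaces, signatures, and isometries of lattices},
arXiv:2209.06698.

\bibitem{BT}
E.~Bayer-Fluckiger and L.~Taelman,
\emph{Automorphisms of even unimodular lattices and equivariant Witt groups},
J. Eur. Math. Soc. \textbf{22} (2020), 3467--3490.

\bibitem{brandhorst}
S.~Brandhorst, \emph{On the stable dynamical spectrum of complex surfaces},
arXiv:1708.06169.

\bibitem{GM}
B.~H.~Gross and C.~T.~McMullen,
\emph{Automorphisms of even unimodular lattices and unramified Salem numbers},
J. Algebra \textbf{257} (2002), 265--290.

\bibitem{kneser}
M.~Kneser, \emph{Klassenzahlen definiter quadratischer Formen},
Arch. Math. \textbf{8} (1957), 241--250.

\bibitem{mcmullen}
C.~T.~McMullen,
\emph{Automorphisms of projective K3 surfaces with minimum entropy},
Invent. Math. \textbf{203} (2016), 179--215.

\bibitem{milnor}
J.~Milnor, \emph{On isometries of inner product spaces},
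Invent. Math. \textbf{8} (1969), 83--97.

\bibitem{omeara}
O.~T.~O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem{reschke1}
P.~Reschke, \emph{Salem numbers and automorphisms of complex surfaces},
arXiv:1202.5245.

\bibitem{reschke2}
P.~Reschke, \emph{Salem numbers and automorphisms of abelian surfaces},
Osaka J. Math. \textbf{54} (2017), 1--15.

\bibitem{serre}
J.-P.~Serre, \emph{A course in arithmetic}, Springer, 1973.

\bibitem{shioda}
T.~Shioda, \emph{The period map of abelian surfaces},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{25} (1978), 47--59.

\bibitem{takada}
Y.~Takada,
\emph{Lattice isometries and K3 surface automorphisms: Salem numbers of
degree 20}, arXiv:2210.12946.

\end{thebibliography}

\end{document}
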